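\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ch}{\mathbb{C}_h}
\newcommand{\Oh}{\mathcal{O}_h}
\newcommand{\Eh}{\mathcal{E}_h}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\title{Quantized bundles on Lagrangian subvarieties as twisted connections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baranovsky and Chen determined when a vector bundle on a smooth Lagrangian
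subvariety deforms to a module over a quantization of the ambient symplectic
variety, and classified the deformations. We give a short proof that starts
from the definition of the non-commutative period. The main point is that a
Fock module is free of rank one over a completion of the quantization. We also
correct the wording of the classification in rank greater than one.
\end{abstract}

\section*{Introduction.}

Let $(X,\omega)$ be a smooth symplectic variety of dimension $2n$ over a field
$\C$ of characteristic zero, with Poisson bivector $P$. Fix a quantization
$\Oh$ of $X$: a Zariski sheaf of flat, $h$-adically complete
$\C[[h]]$-algebras with $\Oh/h\Oh=\OO_X$ and $[f,g]\equiv hP(df,dg)$ modulo
$h^2$. Let $\iota:Y\hookrightarrow X$ be a smooth closed Lagrangian
subvariety. A \emph{quantization} of a vector bundle $E$ on $Y$ is a
$\C[[h]]$-flat, $h$-adically complete $\Oh$-module $\Eh$ with
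$\Eh/h\Eh\simeq\iota_*E$.

Two invariants of $\Oh$ decide whether $\Eh$ exists. The first is the period
\cite{BK}
$$
[\omega]+h\omega_1+h^2\omega_2+\ldots\in H^2_{DR}(X)[[h]].
$$
For the second, let $I$ be the kernel of $\Oh\to\OO_Y$. The sheaf
$$
\LL(\Oh)=I/I^2=\mathcal{T}or_1^{\Oh}(\OO_Y,\OO_Y)
$$
is an extension of the conormal bundle $N^*\simeq T_Y$ by
$h\Oh/hI\simeq\OO_Y$. With the bracket $\frac1h[a,b]$ and the module structure
$f\cdot a=\frac12(fa+af)$ it is a Picard algebroid in the sense of \cite{BB}.
It therefore has a class $c(\LL(\Oh))$ in
$H^2_F(Y)=H^2(Y,\Omega_Y^{\geq1})$. First Chern classes will be taken in the
same group.

\begin{theorem}\label{main}
The class $c(\LL(\Oh))$ is a lift of $\iota^*\omega_1$ to $H^2_F(Y)$.

\smallskip\noindent
{\rm(A)} A bundle $E$ of rank $r\geq1$ on $Y$ has a quantization if and only if
\begin{enumerate}
\item[\rm(i)] $\iota^*\omega_k=0$ in $H^2_{DR}(Y)$ for all $k\geq2$;
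\item[\rm(ii)] $\PP(E)$ has a flat algebraic connection;
\item[\rm(iii)] $\frac1r c_1(E)=\frac12c_1(K_Y)+c(\LL(\Oh))$ in $H^2_F(Y)$.
\end{enumerate}
{\rm(B)} Suppose that quantizations of rank $r$ exist. The group $\mathcal G$
of isomorphism classes of flat $\OO_Y[[h]]^*$-torsors acts on their
isomorphism classes, and each quantization $\Eh$ determines a flat
$PGL(r,\C[[h]])$-bundle $\PP(\Eh)$. This identifies the set of orbits with the
set of isomorphism classes of flat $PGL(r,\C[[h]])$-bundles $Q$ that reduce
modulo $h$ to $\PP(E)$ for some $E$ satisfying {\rm(iii)}. For each such $Q$,
the groupoid of pairs $(\Eh,\ \PP(\Eh)\simeq Q)$ is equivalent to the groupoid
of flat $\OO_Y[[h]]^*$-torsors, and $\mathcal G$ acts freely and transitively
on its isomorphism classes.
\end{theorem}

This theorem is due to Baranovsky and Chen \cite[Theorems 1 and 11]{BC}. Part
(B) follows their more precise Theorem 11. Their Theorem 1 says that the action
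is free on the quantizations themselves and that every flat $Q$ occurs. Read
literally, both of these assertions fail for $r=2$, as we show in Section 5.

The proof in \cite{BC} encodes $\Eh$ by a Harish-Chandra torsor, using formal
normal forms for the Lagrangian and for the module. It then lifts torsors in
three steps, takes the obstruction classes from the rank one case
\cite{BGKP}, and counts the lifts using gerbes. We replace these steps by one
observation. The Taylor expansion that defines the period makes the
\emph{right} Fock module free of rank one over a completion $\B$ of
$\Oh[h^{-1}]$. The Fock module also carries a connection, twisted by the
period, which commutes with $\B$. The operators of this connection are then
left multiplications by elements of $\B$, so they act on every quantization.
It follows that quantizations are the same as twisted connections, and the
theorem comes from taking determinants and projectivizations. The only facts
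about quantization that we quote are those needed to define the period. In
particular, the rank one case is proved along with the rest.

Section 1 treats twisted connections and Section 2 writes the period as a
cocycle. Section 3 is about the Fock module. Section 4 completes the proof,
and Section 5 contains two examples and a question.

\bigskip\noindent
Quantization of half-forms on a Lagrangian goes back to Kashiwara \cite{Ka}
and to D'Agnolo and Schapira \cite{DS}. Several of our tools are also known.
The Weyl bundle, and its completion with negative powers of $h$, are due to
Fedosov \cite{F}. Bundles of left Fock modules on a Lagrangian appear in
\cite{NT} and \cite{BGKP}, and the half-trace computation below is the one in
\cite{BGKP}. Unequal weights on the Weyl algebra occur in a remark in
\cite{BC}. The algebra $\B$ is a relative of the algebra
$\mathcal A_{\Lambda/X}$ of Kashiwara and Schapira \cite{KS}. For star
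products with a polarization, Bressler and Donin \cite{BD} compare the Fedosov
class with the class of a Lie algebra extension; Proposition \ref{elements} is
an analogue along $Y$. Section 1 adapts the determinant argument of \cite{BB}
and \cite[Section 1]{BC}. We have not found the freeness argument of Section 3
in the literature, nor any proof of Theorem \ref{main} other than the
original one.

\bigskip\noindent
\textbf{Notation.} We put $\Ch=\C[[h]]$ and $PGL_h(r)=PGL(r,\Ch)$. Covers
$\{U_i\}$ of $Y$ are finite and affine, and $\delta$ is the \v Cech
differential. Connections are $\Ch$-linear. We identify
$\OO_Y[[h]]^*$-torsors with line bundles over $\OO_Y[[h]]$.

\section{Twisted connections.}

The complex
$$
\mathcal K=\big(h\OO_Y[[h]]\to\Omega^1_Y[[h]]\to\Omega^2_Y[[h]]\to\ldots\big)
$$
has $H^2(Y,\mathcal K)=H^2_F(Y)\oplus hH^2_{DR}(Y)[[h]]$. A \v Cech 2-cocycle
is a triple $\theta=(c_{ijk},b_{ij},R_i)$ of functions, 1-forms and 2-forms
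with $\delta c=0$, $\delta b=-dc$, $\delta R=db$ and $dR=0$. The coboundary of
$(\phi_{ij},\alpha_i)$ is $(\delta\phi,\delta\alpha-d\phi,d\alpha)$.

If a Picard algebroid has $\OO_Y$-linear splittings $\sigma_i$ over $U_i$,
with curvatures $R_i$, its class is represented by
$(0,\sigma_j-\sigma_i,R_i)$. In particular $c_1(E)$ is represented by
$(0,-d\log t_{ij},0)$, where $t_{ij}$ converts the coordinate of a section of
$\det E$ over $U_j$ into its coordinate over $U_i$.

\begin{defn}
A $\theta$-connection $V$ of rank $r$ consists of locally free
$\OO_{U_i}[[h]]$-modules $V_i$ of rank $r$, connections $\nabla_i$ on them,
and module isomorphisms $T_{ij}:V_j\to V_i$ over $U_i\cap U_j$, such that
\begin{equation}\label{tw}
T_{ij}T_{jk}=e^{c_{ijk}}T_{ik},\qquad
T_{ij}\nabla_jT_{ij}^{-1}=\nabla_i+b_{ij},\qquad \nabla_i^2=R_i.
\end{equation}
\end{defn}

Since $c\equiv0$ modulo $h$, the $V_i/hV_i$ glue to a vector bundle $V/hV$.
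Since $c,b,R$ are scalars, the $\PP(V_i)$ glue to a flat $PGL_h(r)$-bundle
$\PP(V)$. We can also tensor $V$ with a flat line bundle $L$ over
$\OO_Y[[h]]$. The category of $\theta$-connections, with these three
operations, is unchanged when the cover is refined. It is also unchanged when
a coboundary is added to $\theta$: replace $T_{ij}$ by $e^{\phi_{ij}}T_{ij}$
and $\nabla_i$ by $\nabla_i+\alpha_i$.

\begin{prop}\label{classical}
{\rm(a)} Let $E$ be a bundle of rank $r$ and $Q$ a flat $PGL_h(r)$-bundle. A
$\theta$-connection $V$ with $V/hV\simeq E$ and $\PP(V)\simeq Q$ exists if and
only if $[\theta]=\frac1rc_1(E)$ and $Q$ reduces to $\PP(E)$ modulo $h$.

{\rm(b)} For a fixed $V$, the functor $L\mapsto L\otimes V$ is an equivalence
from the groupoid of flat line bundles over $\OO_Y[[h]]$ to the groupoid of
$\theta$-connections $V'$ equipped with a flat isomorphism
$\varphi:\PP(V)\to\PP(V')$.
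\end{prop}

\begin{proof}
(a) Given $V$, refine the cover and trivialize the $V_i$. Write the connection
on $\det V_i$ as $d+\alpha_i$, and write $\det T_{ij}=t_{ij}e^{\phi_{ij}}$ with
$t_{ij}\in\OO_Y^*$ and $\phi_{ij}\in h\OO_Y[[h]]$. Taking determinants and
traces in \eqref{tw} gives
$$
r\theta=(0,-d\log t_{ij},0)+(\delta\phi,\delta\alpha-d\phi,d\alpha).
$$
Hence $r[\theta]=c_1(E)$. The condition on $Q$ is clear.

For the converse, trivialize $E$ over each $U_i$, with transition matrices
$e_{ij}$, and put $t_{ij}=\det e_{ij}$. We may assume that
$\theta=(0,-\frac1rd\log t_{ij},0)$. The kernel of $PGL_h(r)\to PGL(r)$ is the
pro-unipotent group $\exp(h\,\mathfrak{sl}_r[[h]])$. So the trivializations of
$\PP(E)$ over the affine sets $U_i$ lift to $Q$, and the transition functions
of $Q$ lift uniquely to matrices $T_{ij}$ with $T_{ij}\equiv e_{ij}$ modulo $h$
and $\det T_{ij}=t_{ij}$. Uniqueness gives $T_{ij}T_{jk}=T_{ik}$. As
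$\mathfrak{pgl}_r=\mathfrak{sl}_r$, the connection of $Q$ gives flat
connections $\nabla_i$ on $\OO_{U_i}[[h]]^r$ with traceless matrices. The
difference $T_{ij}\nabla_jT_{ij}^{-1}-\nabla_i$ is scalar and has trace
$-d\log t_{ij}$. Thus \eqref{tw} holds.

(b) The scalars in \eqref{tw} cancel in $\mathcal Hom(V_i,V'_i)$, so these
sheaves glue to a flat bundle over $\OO_Y[[h]]$. Isomorphisms $V_i\to V_i'$
inducing $\varphi$ exist locally and are unique up to a unit, so they span a
line subbundle $L$. The connection preserves $L$ because $\varphi$ is flat.
Evaluation is an isomorphism $L\otimes V\to V'$ inducing $\varphi$, and
$(V',\varphi)\mapsto L$ is the inverse functor.
\end{proof}

\section{The period cocycle.}

We first write out in \v Cech form the definition of the period from
\cite[Section 3 and Definition 4.1]{BK}. Let $\D$ be the formal Weyl algebra
over $\Ch$ with generators $x_1,\ldots,x_n,y_1,\ldots,y_n$ and relations
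$$
[x_a,x_b]=[y_a,y_b]=0,\qquad [y_a,x_b]=\delta_{ab}h.
$$
Let $\m$ be its maximal ideal, and note that $h\in\m^2$. The continuous
$\Ch$-linear derivations of $\D$ form the Lie algebra $h^{-1}\D/h^{-1}\Ch$.
The automorphism group of $\D$ is the quotient of
$$
G=\exp(h^{-1}\m^3)\rtimes Sp(2n)
$$
by the central subgroup $\exp(h\Ch)$. The Lie algebra of $G$ is embedded in
$h^{-1}\D$, with $\mathfrak{sp}(2n)$ spanned by the symmetrized quadratic
monomials divided by $h$.

The jet bundle of $\Oh$ is a bundle of algebras with a flat connection, and
the jets of sections of $\Oh$ are horizontal. It is Zariski locally isomorphic
to $\OO_X\widehat\otimes\D$ (see also \cite[Section 4.2]{BH}). Restrict it to
$Y$ and trivialize it over each $U_i$. Taking jets gives $\Ch$-algebra
homomorphisms
$$
\tau_i:\Oh|_{U_i}\to\OO_{U_i}\widehat\otimes\D .
$$
Lift the connection forms to $A_i\in\Omega^1(U_i)\widehat\otimes h^{-1}\D$ and
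the transition functions to $g_{ij}:U_i\cap U_j\to G$. Then
\begin{equation}\label{taylor}
\begin{gathered}
\tau_i(f)\equiv f|_Y+df \pmod{\m^2},\\
d\tau_i(f)+[A_i,\tau_i(f)]=0,\qquad \tau_i(f)=g_{ij}(\tau_j(f)).
\end{gathered}
\end{equation}
In the first line the trivialization identifies $\Omega^1_X|_{U_i}$ with
$\OO_{U_i}\otimes\m/\m^2$ as symplectic bundles. Here and below we omit
coefficients in $\OO_Y$ from the notation for powers of $\m$.

The lifts satisfy the equations of a flat bundle up to central terms:
\begin{equation}\label{period}
\begin{gathered}
g_{ij}g_{jk}=e^{-c_{ijk}}g_{ik},\qquad
g_{ij}(A_j)-dg_{ij}\,g_{ij}^{-1}=A_i-\beta_{ij},\\
dA_i+\tfrac12[A_i,A_i]=-R_i.
\end{gathered}
\end{equation}
These terms form a \v Cech--de Rham cocycle $(c,\beta,R)$. Its class is
independent of the choices, since two systems of choices combine into one on
the union of their covers. The period is, by definition, $h$ times the class
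obtained in this way on $X$. Therefore
\begin{equation}\label{restriction}
[(c,\beta,R)]=\iota^*\omega_1+h\,\iota^*\omega_2+h^2\iota^*\omega_3+\ldots
\end{equation}
in the de Rham cohomology of $Y$. (The overall sign of the period is a
convention, and conditions (i)--(iii) do not depend on it.) This is all that
we quote about $\Oh$.

We make two normalizations. By subtracting a central form, we arrange that
$A_i$ has values in $h^{-1}\m$. By refining the cover and changing the
trivializations by maps $U_i\to Sp(2n)$, we arrange that $y_1,\ldots,y_n$ span
the Lagrangian subbundle $N^*\subset\Omega^1_X|_Y$. The $x_a$ then give a basis
of $\Omega^1_{U_i}$ and a volume form $\nu_i$ on $U_i$. For $\xi\in T_Y$ let
$\bar\xi\in N^*$ be the covector with $P(\bar\xi,df)=\xi(f|_Y)$ for all $f$.

\begin{lemma}\label{linear}
{\rm(a)} $hA_i(\xi)\equiv-\bar\xi$ modulo $\m^2$.

{\rm(b)} $g_{ij}$ takes values in the subgroup of $G$ formed by the products
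$e^ve^q\ell$, where $v\in h^{-1}\m^3$, $hq$ is a quadratic form in the $y_a$,
and $\ell\in GL(n)$ acts linearly on the $x_a$ and dually on the $y_a$. Its
component $\ell_{ij}$ satisfies $\nu_j=\det(\ell_{ij})\,\nu_i$.

{\rm(c)} $(c,\beta,R)$ is a cocycle of $\mathcal K$.
\end{lemma}

\begin{proof}
For (a), reduce the second equation of \eqref{taylor} modulo $\m$. For (b),
the image of $g_{ij}$ in $Sp(2n)$ preserves the span of the $y_a$, and the
stabilizer of this span consists of the products $e^q\ell$. On the quotient by
this span it acts by $\ell_{ij}$. For (c), $c$ has values in $h\Ch$ by
construction. The form $\beta$ has no $h^{-1}$ term, because the other terms of
its equation lie in $h^{-1}\m$. By (a), the coefficient of $h^{-1}$ in
$R_i(\xi,\eta)$ is $-P(\bar\xi,\bar\eta)=0$.
\end{proof}

From now on $\theta$ denotes the cocycle
\begin{equation}\label{theta}
\theta=(c_{ijk},b_{ij},R_i),\qquad
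b_{ij}=\beta_{ij}-\tfrac12\,d\log\det\ell_{ij}.
\end{equation}
By (b), its class is $[(c,\beta,R)]+\frac12c_1(K_Y)$.

\section{The Fock module.}

Give $x_a$, $y_a$ and $h$ the weights $2$, $3$ and $5$. The relations of $\D$
are homogeneous, and the elements $v$ and $q$ of Lemma \ref{linear} have only
terms of positive weight. Let $\W$ be the sheaf of series
$\sum_{m\geq m_0}w_m$, where $w_m$ is a finite $\OO_Y$-linear combination of
monomials $x^\kappa y^\mu h^k$ of weight $m$, with $k\in\mathbb Z$. This is a
complete filtered algebra containing $\OO_Y\widehat\otimes h^{-1}\D$, and the
exponentials $e^v$, $e^q$ converge in it. The \emph{Fock module} is the right
$\W$-module
$$
\F=\W\big/\textstyle\sum_a x_a\W .
$$
It consists of the series in the monomials $y^\mu h^k$. We write $\vac$ for the
class of $1$.

Filter $\Oh[h^{-1}]$ in the same way: its part of weight at least $m$ is the
sum of the $h^kI^l$ with $k\in\mathbb Z$, $l\geq0$ and $5k+3l\geq m$. Let $\B$
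be the completion, a sheaf of filtered algebras supported on $Y$. We have
$[\Oh,\Oh]\subset h\Oh$, and $[I,I]\subset hI$ since $Y$ is Lagrangian. The
Leibniz rule gives
\begin{equation}\label{comm}
[\B^{\geq l},\B^{\geq m}]\subset\B^{\geq l+m+2}.
\end{equation}
Since $\m^2\subset\W^{\geq4}$ and the $y_a$ span $N^*$, formula \eqref{taylor}
gives $\tau_i(I)\subset\W^{\geq3}$. So $\tau_i$ extends to a filtered
homomorphism $\B\to\W$ over $U_i$, and the last two identities of
\eqref{taylor} persist by continuity. Let $\F_i$ be $\F|_{U_i}$, regarded as a
right $\B$-module through $\tau_i$.

\begin{lemma}\label{free}
The map $u\mapsto\vac\,\tau_i(u)$ is an isomorphism of filtered right modules
$\B|_{U_i}\to\F_i$. It identifies $\gr\B|_{U_i}$ with the algebra
$\OO_{U_i}[y_1,\ldots,y_n,h^{\pm1}]$.
\end{lemma}

\begin{proof}
Locally choose $\tilde y_a\in I$ with $d\tilde y_a=y_a$ along $Y$. Together
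with $h$ they generate $I$ near $Y$. The algebra $\gr\B$ is commutative by
\eqref{comm}, so it is spanned over $\Oh/I=\OO_Y$ by the classes of the
monomials $\tilde y^\mu h^k$. By \eqref{taylor}, the induced map to $\gr\F$ is
$\OO_Y$-linear and sends these classes to the basis $y^\mu h^k$. Hence it is
bijective. Both filtrations are exhaustive and complete, and the lemma
follows.
\end{proof}

\begin{prop}\label{elements}
There are $\Ch$-algebra homomorphisms $s_i:\OO_{U_i}[[h]]\to\B^{\geq0}$,
additive maps $\partial_i:T_{U_i}\to\B^{\geq-2}$, and sections
$u_{ij}\in1+\B^{\geq1}$ over $U_i\cap U_j$, such that
\begin{equation}\label{local}
\begin{gathered}
\partial_i(f\xi)=s_i(f)\partial_i(\xi),\qquad
[\partial_i(\xi),s_i(f)]=s_i(\xi f),\\
[\partial_i(\xi),\partial_i(\eta)]=\partial_i([\xi,\eta])+s_i(R_i(\xi,\eta)),
\end{gathered}
\end{equation}
and on overlaps
\begin{equation}\label{glue}
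\begin{gathered}
u_{ij}s_j(f)u_{ij}^{-1}=s_i(f),\qquad
u_{ij}\partial_j(\xi)u_{ij}^{-1}=\partial_i(\xi)+s_i(b_{ij}(\xi)),\\
u_{ij}u_{jk}=s_i(e^{c_{ijk}})u_{ik}.
\end{gathered}
\end{equation}
Moreover, $s_i(f|_Y)\equiv f$ modulo $\B^{\geq3}$ for $f\in\Oh$, and the class
of $h\partial_i(\xi)$ in $\gr^3\B$ is $\bar\xi$.
\end{prop}

\begin{proof}
We show that the modules $\F_i$ carry operators satisfying \eqref{tw} that
commute with $\B$. For $z\in\F$, $A\in h^{-1}\D$ and $g=e^ve^q\ell$, put
$$
\rho(A)z=-zA,\qquad \rho(g)z=\ell(z)\,e^{-q}e^{-v}.
$$
Here $\ell$ acts on $\F$ because it preserves $\sum x_a\W$. These formulas
define an action of the Lie algebra and an action of the group, and
\begin{equation}\label{equiv}
\rho(g)(zw)=(\rho(g)z)\,g(w)\qquad\text{for }w\in\W.
\end{equation}
When $g$ depends on a point of $Y$, we have
\begin{equation}\label{half}
\rho(g)\circ d\circ\rho(g)^{-1}=d-\rho(dg\,g^{-1})-\tfrac12\,d\log\det\ell .
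\end{equation}
It suffices to check this for each factor of $g$. For $e^v$ and $e^q$ it is the
identity $d(zg)g^{-1}=dz+z\,dg\,g^{-1}$. For $\ell$, note that a matrix
$\gamma\in\mathfrak{gl}(n)$ is embedded in $h^{-1}\D$ as
$$
\hat\gamma=\frac1{2h}\sum\gamma_{ab}(x_ay_b+y_bx_a)
=\frac1h\sum\gamma_{ab}x_ay_b+\frac12\operatorname{tr}\gamma .
$$
The last sum lies in $\sum x_a\W$. So the derivation $[\hat\gamma,\cdot]$
induces $\rho(\hat\gamma)+\frac12\operatorname{tr}\gamma$ on $\F$, and taking
$\gamma=d\ell\,\ell^{-1}$ gives \eqref{half}.

Now set $\nabla_i=d+\rho(A_i)$ on $\F_i$ and $T_{ij}=\rho(g_{ij}):\F_j\to\F_i$.
Applying $\rho$ to \eqref{period}, and using \eqref{equiv} and \eqref{half},
gives the three equations \eqref{tw} for the cocycle \eqref{theta}. The maps
$T_{ij}$ are $\B$-linear by \eqref{equiv} and \eqref{taylor}. Multiplication
by $\OO_Y[[h]]$ is $\B$-linear, and so is $\nabla_i$, since for $w=\tau_i(u)$
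$$
\nabla_i(zw)=(dz)w-z[A_i,w]-zwA_i=(\nabla_iz)w .
$$

Identify each $\F_i$ with $\B$ by Lemma \ref{free}. An endomorphism of the
right module $\B$ is left multiplication by its value at $1$. Let $s_i(f)$,
$\partial_i(\xi)$ and $u_{ij}$ be the elements obtained from $f$,
$\nabla_{i,\xi}$ and $T_{ij}$. Their images in $\F_i$ are
\begin{equation}\label{images}
f\vac,\qquad -\vac A_i(\xi),\qquad \rho(g_{ij})\vac\in\vac+\F^{\geq1}.
\end{equation}
Relations \eqref{local} and \eqref{glue} say that $\nabla_i$ is a connection,
that $T_{ij}$ is $\OO_Y[[h]]$-linear, and that \eqref{tw} holds. The assertions
about the filtration follow from \eqref{images}, using \eqref{taylor},
Lemma \ref{linear}(a), and the inclusions $\vac\m\subset\F^{\geq3}$ and
$\vac\m^2\subset\F^{\geq4}$.
\end{proof}

The same elements split the Picard algebroid $\LL(\Oh)$.

\begin{lemma}\label{picard}
The reduction of $(c,\beta,R)$ modulo $h$ represents $c(\LL(\Oh))$ in
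$H^2_F(Y)$.
\end{lemma}

\begin{proof}
The image of $\vac\m$ in $\F^{\geq3}/\F^{\geq6}$ is the free $\OO_Y$-module on
$y_1,\ldots,y_n,h$. The map of Lemma \ref{free} sends $I/I^2$ bijectively onto
this image, since it induces the identity on the subsheaf $h\OO_Y$ and on the
quotient $N^*$. Thus $I/I^2$ embeds in $\B^{\geq3}/\B^{\geq6}$, and by
\eqref{images} it contains the class of $h\partial_i(\xi)$. We compute in
$\B^{\geq3}/\B^{\geq6}$, where multiplication by a lift of $f\in\OO_Y$, on
either side, agrees with multiplication by $s_i(f)$.

Let $\dv_i$ be the divergence with respect to $\nu_i$, and lift $\xi$ to
$$
\sigma_i(\xi)=h\partial_i(\xi)+\tfrac h2\dv_i\xi\ \in I/I^2 .
$$
By \eqref{local} and the identity $\dv_i(f\xi)=f\dv_i\xi+\xi f$,
$$
\sigma_i(f\xi)=s_i(f)\sigma_i(\xi)+\tfrac h2\,\xi f
=\tfrac12\big(s_i(f)\sigma_i(\xi)+\sigma_i(\xi)s_i(f)\big).
$$
So $\sigma_i$ is an $\OO_Y$-linear splitting. Its curvature is $R_i$ modulo
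$h$, by \eqref{local} and the identity
$\dv_i[\xi,\eta]=\xi\dv_i\eta-\eta\dv_i\xi$. By \eqref{comm}, conjugation by
$u_{ij}$ is trivial on $\B^{\geq3}/\B^{\geq6}$. Since
$\dv_j-\dv_i=d\log\det\ell_{ij}$, relation \eqref{glue} gives
$$
\sigma_j-\sigma_i=h\big(b_{ij}+\tfrac12\,d\log\det\ell_{ij}\big)=h\beta_{ij}.
$$
As $\OO_Y$ is embedded in $I/I^2$ by multiplication by $h$, this proves the
lemma.
\end{proof}

\section{Quantizations as twisted connections.}

Theorem \ref{main} will follow from Proposition \ref{classical} and the next
statement.

\begin{theorem}\label{equivalence}
The category of quantizations of vector bundles on $Y$ is equivalent to the
category of $\theta$-connections, compatibly with reduction modulo $h$. The
class of $\theta$ in $H^2_F(Y)\oplus hH^2_{DR}(Y)[[h]]$ is
$$
[\theta]=\tfrac12c_1(K_Y)+c(\LL(\Oh))+\sum_{k\geq2}h^{k-1}\iota^*\omega_k .
$$
\end{theorem}

\begin{proof}
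The formula for $[\theta]$ follows from \eqref{restriction}, \eqref{theta} and
Lemma \ref{picard}.

Let $M$ be a flat and complete sheaf of $\Ch$-modules. Call a $\Ch$-linear
action of $\B$ on $M[h^{-1}]$ \emph{bounded} if
$$
\B^{\geq m}M\subset h^{\lceil m/5\rceil}M\qquad\text{for all }m\in\mathbb Z.
$$
By completeness, an action of a dense subalgebra that satisfies these bounds
extends uniquely to a bounded action of $\B$. Similarly, a $\Ch$-linear map
between two sheaves with bounded actions commutes with $\B$ as soon as it
commutes with a dense subalgebra. Under a bounded action $\B^{\geq-2}$
preserves $M$, and $\B^{\geq1}$ acts by zero on $M/hM$.

\medskip\noindent
\emph{From modules to connections.} Let $\Eh$ quantize $E$. Then
$I\Eh\subset h\Eh$, so $h^kI^l\Eh\subset h^{k+l}\Eh$. As $5(k+l)\geq5k+3l$, the
action of $\Oh[h^{-1}]$ extends to a bounded action of $\B$. Put
$V_i=\Eh|_{U_i}$, let functions act through $s_i$, and let $\nabla_{i,\xi}$ and
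$T_{ij}$ be the actions of $\partial_i(\xi)$ and $u_{ij}$. Relations
\eqref{local} and \eqref{glue} give \eqref{tw}. Modulo $h$, the element
$s_i(f)$ acts as $f$ and $u_{ij}$ acts as the identity, so $V/hV=E$. Since
$\Eh$ is flat and complete, any lift of a local basis of $E$ is a basis of
$V_i$ over $\OO_Y[[h]]$. Hence $V$ is a $\theta$-connection.

\medskip\noindent
\emph{From connections to modules.} Let $V$ be a $\theta$-connection. Let
$\mathcal U_i$ be the sheaf of algebras on $U_i$ generated by
$\OO_Y[[h]][h^{-1}]$ and symbols $\partial_i(\xi)$, additive in $\xi$, subject
to \eqref{local}. It acts on $V_i[h^{-1}]$ and maps to $\B$. Define vector
fields $\xi_a$ by $\bar\xi_a=y_a$, and put $p_a=h\partial_i(\xi_a)$. By
\eqref{local}, every local section of $\mathcal U_i$ is a finite sum
$\sum f_\mu p^\mu$ of ordered monomials, with $f_\mu\in\OO_Y[[h]][h^{-1}]$.

For $f\in\OO_Y$, the term $fh^kp^\mu$ has class $fh^ky^\mu$ in $\gr\B$. By
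Lemma \ref{free}, $\mathcal U_i$ is therefore a dense subalgebra of
$\B|_{U_i}$, and a sum $\sum f_\mu p^\mu$ lies in $\B^{\geq m}$ only if all its
terms have $5k+3|\mu|\geq m$. Such a term maps $V_i$ into $h^{k+|\mu|}V_i$. So
the action of $\mathcal U_i$ extends uniquely to a bounded action of $\B$.

By \eqref{tw} and \eqref{glue}, the isomorphism
$\psi_{ij}=u_{ij}^{-1}T_{ij}:V_j\to V_i$ commutes with $s_j(f)$ and
$\partial_j(\xi)$. Hence it commutes with $\B$, and
$$
\psi_{ij}\psi_{jk}=u_{jk}^{-1}\psi_{ij}T_{jk}
=(u_{ij}u_{jk})^{-1}T_{ij}T_{jk}=\psi_{ik},
$$
because the two factors $e^{c_{ijk}}$ cancel. So the $V_i$ glue to a flat and
complete sheaf $\Eh$, on which $\Oh$ acts through $\B^{\geq0}$. Modulo $h$, a
section $f$ of $\Oh$ acts as $f|_Y$, and $\psi_{ij}\equiv T_{ij}$. Thus $\Eh$
quantizes $V/hV$.

Both $\mathcal U_i$ and the image of $\Oh[h^{-1}]$ are dense in $\B$. The two
constructions are therefore inverse to each other, on objects and on
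morphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{picard} together with \eqref{restriction}.
By Theorem \ref{equivalence}, conditions (i) and (iii) together say that
$[\theta]=\frac1rc_1(E)$. Condition (ii) says that $\PP(E)$ is the reduction of
some flat $PGL_h(r)$-bundle: in one direction reduce modulo $h$, and in the
other extend the structure group along $PGL(r)\subset PGL_h(r)$. So (A) follows
from Proposition \ref{classical}(a).

If $\Eh$ corresponds to $V$, put $\PP(\Eh)=\PP(V)$ and let $L$ act by
$V\mapsto L\otimes V$. These definitions do not depend on the choices of
Section 2, again because two systems of choices combine into one. Under the
hypothesis of (B), condition (i) holds. Proposition \ref{classical}(a) then
describes the bundles $Q$ that occur. Proposition \ref{classical}(b) describes
the groupoid of pairs over each $Q$, and in particular shows that the
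quantizations with projectivization isomorphic to $Q$ form one orbit.
\end{proof}

\section{Remarks and a question.}

\begin{itemize}
\item The action of $\mathcal G$ need not be free if the isomorphism
$\PP(\Eh)\simeq Q$ is forgotten. Let $Y$ be an elliptic curve over the complex
numbers, embedded as the zero section of $X=T^*Y=Y\times\mathbb A^1$. Let $p$
be the fibre coordinate, and let $\Oh$ be given by the Moyal product for
$\partial/\partial p$ and an invariant vector field on $Y$. The module
$\Oh/\Oh p$ quantizes $\OO_Y$. So $[\theta]=0$, and quantizations are flat
bundles over $\OO_Y[[h]]$. If $L\in\mathcal G$ has order two, then $L$ fixes
the class of $\OO_Y[[h]]\oplus L$.

\item Not every flat $Q$ occurs. In the same example, take the flat
$PGL(2)$-bundle whose monodromy along the two generators of $\pi_1(Y)$ is
$$
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
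$$
It is algebraic, since its monodromy is finite. Let $Q$ be its extension to
$PGL_h(2)$. If $Q$ were $\PP(V)$ for a flat bundle $V$, the monodromy of $V/hV$
would give commuting nonzero multiples of these matrices. This is impossible,
since they anticommute.

\item Neither phenomenon occurs for $r=1$, where $PGL_h(1)$ is trivial. In that
case Theorem \ref{main} is the main theorem of \cite{BGKP}.

\item For a coisotropic $Y$, the case raised in \cite[Section 5]{BC}, the
algebra $\OO_Y[[h]]$ should presumably be replaced by a noncommutative one. We
do not know whether Lemma \ref{free} has a useful analogue there.
\end{itemize}

\end{document}
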